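\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unmthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A wider explicit zero-free region for the $L$-functions of all newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass newform of any level $N$ and any nebentypus, and let $k$ be its weight or the analogous spectral quantity. We prove that, with at most one exception, every zero $\beta+it$ of $L(s,f)$ with $\beta>1/2$ satisfies $\beta<1-\frac{1}{8.65\log(kN\max(1,|t|))}$. Creech et al.\ obtained the constants $16.7053$ and $16.9309$ for holomorphic forms of squarefree level and trivial nebentypus. The possible exception is a simple real zero of a self-dual form, a case that their argument does not cover. We show that such a zero is less than $1-\frac{1}{39.5\log (kN)}$, and that at most three holomorphic newforms of a given weight and level have one.
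\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f$ be a newform of level $N$ and nebentypus $\chi$, with analytically normalized Hecke eigenvalues $\lambda_f(n)$. We allow $f$ to be holomorphic of any weight $k\geq1$. We also allow it to be a Maass form of weight $0$ or $1$ with Laplace eigenvalue $\frac14+r^2$, and in that case we put $k=1+2|r|$. The function
\[
L(s,f)=\sum_{n=1}^\infty\frac{\lambda_f(n)}{n^s}=\prod_p\left(1-\frac{\lambda_f(p)}{p^s}+\frac{\chi(p)}{p^{2s}}\right)^{-1},\qquad \Re(s)>1,
\]
continues to an entire function with no zeros in $\Re(s)\geq1$. We call $f$ \emph{self-dual} if every $\lambda_f(n)$ is real, as happens when $\chi$ is trivial. For $t\in\R$ we always write
\[
T=\max(1,|t|).
\]

Numerical bounds for sums over primes depend on numerical zero-free regions. For $\zeta(s)$ and for Dirichlet $L$-functions, the constant in the classical region was reduced by the differencing device of Ste\v{c}kin \cite{Ste}, adapted by McCurley \cite{McC}, and by the smoothing of Heath-Brown \cite{HB}. Kadiri \cite{Kad1,Kad2} combined the two. Bellotti, Trudgian and Yang \cite{BTY} have since reached the constant $4.896$ for $\zeta(s)$.

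For modular forms, a region of classical shape goes back to Moreno \cite{Mor}; see \cite[Theorem 5.39]{IK} for a uniform version. Hoffstein and Ramakrishnan \cite{HR} showed that real zeros obey a bound of the same shape. Hoey, Iskander, Jin and Trejos Su\'arez \cite{HIJS} gave a numerical region with the constant $445.994$. The strongest statement known to us is due to Creech, Hamieh, Khunger, Sinha, Streipel and Tsang.

\begin{unmthm}[{as stated in \cite{CHKSST}}]
Suppose that $f$ is holomorphic, $k$ is even, $N$ is squarefree and $\chi$ is trivial. Every zero $\beta+it$ of $L(s,f)$ with $\beta>1/2$ satisfies
\[
\beta\leq1-\frac{1}{C\log(kNT)},
\]
where $C=16.9309$ if $\frac{0.30992}{\log(kN)}<|t|<1$, and $C=16.7053$ otherwise.
\end{unmthm}

One case of this statement is not covered by its proof. For very small $t$, the argument in \cite[Sections 5.2 and 7]{CHKSST} retains the contributions of a zero $\rho_0$ and of $\overline{\rho_0}$. If $\rho_0$ is real and simple, these are the same zero. Counting it once turns the decisive inequality into
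\[
\frac{2}{\sigma-\beta}\leq\frac{2}{\sigma-1}+3\Bigl(1-\frac1{\sqrt5}\Bigr)\log(kN),
\]
which holds for every $\beta<1<\sigma$. For a simple real zero, therefore, the best proven constant known to us is that of \cite{HIJS}.

Our main theorem widens the region of \cite{CHKSST} by a factor of more than $1.93$, and removes the hypotheses on the weight, the level and the nebentypus.

\begin{thm}\label{thm:main}
Let $f$ be any newform. With at most one exception, counted with multiplicity, every zero $\beta+it$ of $L(s,f)$ with $\beta>1/2$ satisfies
\begin{equation}\label{eq:main}
\beta<1-\frac{1}{8.65\log(kNT)}.
\end{equation}
If the exception exists, then it is real and $f$ is self-dual. The same assertions hold with $kNT$ replaced by
\[
Q=N^{7/8}\max(k,T)\min(k,T)^{1/5}\leq kNT.
\]
\end{thm}

We call a zero with $\beta>1/2$ that violates \eqref{eq:main} \emph{exceptional}.

\begin{thm}\label{thm:real}
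\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is self-dual, then every real zero $\beta>1/2$ of $L(s,f)$ satisfies
\[
\beta<1-\frac{1}{39.5\log k+30\log N}.
\]
\item[(b)] Given $k$ and $N$, at most three holomorphic newforms of weight $k$ and level $N$ have an exceptional zero, all nebentypus characters being counted together.
\end{enumerate}
\end{thm}

These results fall short in two ways. First, we have not been able to prove the constant $16.7053$ stated in \cite{CHKSST} for a simple real zero of every form. Second, the region still has the classical shape. Recent preprints \cite{OAI,Liu} give a zero-free half-plane for finite-order Hecke $L$-functions, and hence, by Brauer induction, for holomorphic forms of weight one. We know of no such result for a form of weight $k\geq2$ without complex multiplication. Those preprints are not used here.

The proof has three ingredients. We use Weil's explicit formula with a test function of the kind that Odlyzko and Poitou introduced for discriminant bounds \cite{Odl,Poi}. We replace the quartic polynomial of \cite{CHKSST} by a new one, realized as a Rankin--Selberg square in the manner of \cite{HR}, so that ramified primes cause no loss. Finally, we show that every unwanted pole of this square is accompanied by two zeros at the same height. Playing such zeros against poles is familiar for characters of small order \cite{McC,HB}. Here a single count deals with small $t$, with nebentypus of small order, and with dihedral forms and forms of finite Galois type.

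\subsection{Organization of the paper}
Section \ref{sec:prep} records the explicit formula and the facts about symmetric powers that we need. Section \ref{sec:lemmas} introduces the test function. In Section \ref{sec:pos} we derive the basic inequality and choose the polynomial, and in Section \ref{sec:aux} we estimate the terms of that inequality. Section \ref{sec:complex} proves Theorem \ref{thm:main} except for real zeros of self-dual forms. These are treated in Section \ref{sec:real}, which also contains the proof of Theorem \ref{thm:real}.

\section{Preparation for the Proofs}\label{sec:prep}

\subsection{Rankin--Selberg $L$-functions and the explicit formula}
All automorphic representations are representations of some $\GL_n(\mathbb A_\Q)$. By an \emph{isobaric} representation we mean an isobaric sum of unitary cuspidal representations. We use the following facts.

\begin{enumerate}
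\item[(A)] Let $\tau_1,\tau_2$ be unitary cuspidal representations. The completion of $L(s,\tau_1\times\tau_2)$ is meromorphic of order one, its zeros and poles are symmetric under $s\mapsto1-\bar s$, and its zeros lie in $0<\Re(s)<1$. It is entire unless $\tau_2\cong\widetilde\tau_1\otimes|\det|^{-i\xi}$ with $\xi\in\R$, in which case it has simple poles at $i\xi$ and $1+i\xi$ and no others \cite{JS,Sha,MW,GS}. Its local factors and conductor are those of the tensor products of the local Langlands parameters \cite{HT}.
\item[(B)] If $\Pi$ is isobaric, then the Dirichlet coefficients of $-\frac{L'}{L}(s,\Pi\times\widetilde\Pi)$ are nonnegative \cite[Lemma a]{HR}.
\end{enumerate}

Let $D(s)$ be a finite product of functions as in (A), with conductor $q$ and gamma factor $\prod_\mu\Gamma_\R(s+\mu)$. Here $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and we assume that $\Re(\mu)>-1/2$ for every $\mu$. Write $-\frac{D'}{D}(s)=\sum_n\Lambda_D(n)n^{-s}$. Let $F$ be real, even, compactly supported and of class $C^2$, and put
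\[
\Phi(s)=\int_{-\infty}^\infty F(x)e^{(s-1/2)x}\,dx.
\]
Weil's explicit formula (see \cite[Section 5.5]{IK}) states that
\begin{equation}\label{eq:weil}
\sum_\rho\Phi(\rho)-\sum_\varpi\Phi(\varpi)=F(0)\log q+\sum_\mu I(\mu)-2\sum_{n\geq2}\frac{\Re\Lambda_D(n)}{\sqrt n}F(\log n),
\end{equation}
where $\rho$ and $\varpi$ run with multiplicity over the zeros and the poles of the completion of $D(s)$, and
\[
I(\mu)=\frac1{2\pi}\int_{-\infty}^\infty\Phi\bigl(\tfrac12+i\xi\bigr)\left(\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac{\frac12+\mu+i\xi}{2}\Bigr)-\log\pi\right)d\xi.
\]
The formula is often stated for smooth $F$. Our case follows by mollification, because $\Phi(s)\ll(1+|\Im s|)^{-2}$ in vertical strips.

\subsection{Symmetric power $L$-functions: definitions and poles}
For integers $m\geq0$ and $j\equiv m\pmod2$, consider the representation
\[
R_{m,j}=\sym^m\otimes{\det}^{(j-m)/2}
\]
of $\GL_2(\C)$. Its dual is $R_{m,-j}$, and the Clebsch--Gordan rule reads
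\begin{equation}\label{eq:CG}
R_{m,j}\otimes R_{m',j'}=\bigoplus_{n=0}^{\min(m,m')}R_{m+m'-2n,\,j+j'}.
\end{equation}
We label the weight $\operatorname{diag}(x,y)\mapsto x^ay^b$ by $(l,j)=(a-b,a+b)$. Thus $R_{m,j}$ has the weights $(l,j)$ with $l=m,m-2,\dots,-m$.

Let $\pi_f$ be the unitary cuspidal representation attached to $f$. It has conductor $N$ and a central character of finite order. Fix $t\in\R$ and put
\[
\tau=\pi_f\otimes|\det|^{it},\qquad\text{so that}\qquad L(s,\tau)=L(s+it,f).
\]
Comparing central characters shows that $\tau\cong\widetilde\tau$ if and only if $t=0$ and $f$ is self-dual. We need one more fact.

\begin{enumerate}
\item[(C)] Let $W$ be a direct sum of representations $R_{m,j}$ with $m\leq4$. There is an isobaric representation $W(\tau)$ whose parameter at every place is the composite of $W$ with the parameter of $\tau$ \cite{GJ,KS1,KS2,Kim,Hen}.
\end{enumerate}

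For $0\leq m\leq4$ and $\xi\in\R$, let $p_{m,j}(\xi)\geq0$ be the order of the pole of $L(s,R_{m,j}(\tau))$ at $s=1+i\xi$. We also set $p_{-1,j}=0$.

\begin{lem}\label{lem:poles}
\leavevmode
\begin{enumerate}
\item[(a)] We have $p_{m,j}(\xi)=0$ unless $\xi=-jt$. Moreover $p_{1,j}=p_{2,0}=0$, and $p_{m,j}(\xi)\leq1$ for $m\leq3$.
\item[(b)] Let $m\leq3$. The multiplicities of $\tau\otimes|\det|^{-i\xi}$ and of $\widetilde\tau\otimes|\det|^{-i\xi}$ in $R_{m,j}(\tau)$ are, respectively,
\[
p_{m+1,j-1}(\xi)+p_{m-1,j-1}(\xi)\qquad\text{and}\qquad p_{m+1,j+1}(\xi)+p_{m-1,j+1}(\xi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $L(s,R_{m,j}(\tau))=L(s+ijt,R_{m,j}(\pi_f))$, we may take $t=0$ in (a). The cases $m\leq1$ are clear.

We first check that all cuspidal constituents of $R_{2,j}(\pi_f)$ have central characters of finite order. If $\eta$ is a constituent of degree one, then $L(s,\pi_f\times R_{1,j-1}(\pi_f)\otimes\eta^{-1})$ has a pole at $s=1$ by \eqref{eq:CG}. By (A) and a comparison of central characters, $\eta^2$ is a power of $\chi$. There is at most one constituent of larger degree, and the product of all the central characters is a power of $\chi$. This proves the claim.

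For $m=2,3,4$, the function $L(s,R_{m,j}(\pi_f))$ is a factor of some $L(s,R_{m_1,j_1}(\pi_f)\times R_{m_2,j_2}(\pi_f))$ with $(m_1,m_2)=(1,1),(1,2),(2,2)$ respectively, and the cofactor has no zeros on $\Re(s)=1$. All the central characters involved have finite order, so by (A) a pole can occur only at $s=1$. For $m=2,3$ it is at most simple, because a cuspidal representation of degree two occurs at most once in a representation of degree at most three. Also $p_{2,0}=0$, because $L(s,\pi_f\times\widetilde\pi_f)=\zeta(s)L(s,R_{2,0}(\pi_f))$ has only a simple pole.

By (A), the multiplicities in (b) are the orders of the poles at $1+i\xi$ of $L(s,R_{m,j}(\tau)\times\widetilde\tau)$ and $L(s,R_{m,j}(\tau)\times\tau)$. Since $\widetilde\tau=R_{1,-1}(\tau)$ and $\tau=R_{1,1}(\tau)$, part (b) follows from \eqref{eq:CG}.
\end{proof}

\section{The Test Function and Preliminary Lemmas}\label{sec:lemmas}

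For $\omega>0$ we use the function (see \cite{Odl})
\[
h_\omega(x)=\begin{cases}\bigl(1-\frac{\omega|x|}{\pi}\bigr)\cos\omega x+\frac1\pi\sin\omega|x|&\text{if }|x|\leq\pi/\omega,\\ 0&\text{otherwise.}\end{cases}
\]
It is $2\omega/\pi$ times the convolution with itself of $\cos\omega x$ restricted to $|x|\leq\pi/(2\omega)$. Hence both $h_\omega$ and its Fourier transform $\widehat h_\omega(\xi)=\int_\R h_\omega(x)\cos\xi x\,dx$ are nonnegative. The function $h_\omega$ is piecewise smooth and of class $C^2$, with $h_\omega(0)=1$ and $h_\omega''(0)=-\omega^2$.

On $[0,\pi/\omega]$ we have $h_\omega''+\omega^2h_\omega=\frac{2\omega^2}{\pi}\sin\omega x$. Taking Laplace transforms gives
\[
H_\omega(z):=\int_0^\infty h_\omega(x)e^{-zx}\,dx=\frac{z}{z^2+\omega^2}+\frac{2\omega^3(1+e^{-\pi z/\omega})}{\pi(z^2+\omega^2)^2}.
\]
In particular,
\begin{align}
H_2(0)&=\frac2\pi<0.63662,& H_2(1)&=\frac15+\frac{16(1+e^{-\pi/2})}{25\pi}>0.44606,\label{eq:H2}\\
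H_{9/2}(0)&=\frac{8}{9\pi}<0.28295,& H_{9/2}(1)&=\frac4{85}+\frac{2916(1+e^{-2\pi/9})}{7225\pi}>0.23944.\label{eq:H92}
\end{align}

Fix $0<\delta<1/2$. From now on we take
\[
F(x)=\frac{h_\omega(\delta x)}{\cosh(x/2)},\qquad v=-F''(0)=\frac14+\omega^2\delta^2,
\]
and for $s=\sigma+i\xi$ we put
\[
K(s)=\frac12\Re\Phi(s)=\int_0^\infty h_\omega(\delta x)\,\frac{\cosh((\sigma-\frac12)x)}{\cosh(x/2)}\cos\xi x\,dx.
\]
Note that $K(1-\bar s)=K(s)$. Division by $\cosh(x/2)$ is the device of Odlyzko and Poitou, and it takes the place of Ste\v{c}kin's differencing. An equivalent weight is singled out in \cite{BTY} as the ideal one for $\zeta(s)$, and is approximated there by a finite sum of exponentials. Formula \eqref{eq:weil} lets us use it exactly.

\begin{lem}\label{lem:K}
\leavevmode
\begin{enumerate}
\item[(a)] If $0\leq\Re(s)\leq1$, then $K(s)\geq0$.
\item[(b)] We have $K(1)=H_\omega(0)/\delta$, and $K(\sigma)\geq H_\omega(1)/\delta$ for $1-\delta\leq\sigma\leq1$.
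\item[(c)] Let $\omega=2$ and $E=K(1-\delta)-H_2(1)/\delta$. Then $0\leq E<0.47$, and for all real $\xi$,
\[
2K(1-\delta+i\xi)-K(1+i\xi)\geq-2E.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $K$ is harmonic, and it tends to $0$ as $|\xi|\to\infty$ in the strip. On both edges of the strip it equals $\frac1{2\delta}\widehat h_\omega(\xi/\delta)\geq0$. So (a) follows from the minimum principle. Part (b) follows from the identity
\begin{equation}\label{eq:cosh}
\frac{\cosh((\frac12-u)x)}{\cosh(x/2)}=e^{-ux}+\frac{2\sinh ux}{e^x+1}
\end{equation}
with $u=1-\sigma$.

For (c), convexity gives $\sinh\delta x\leq2\delta\sinh(x/2)$ for $x\geq0$, and so
\[
0\leq\frac{2\sinh\delta x}{e^x+1}\leq2\delta e^{-x/2}\tanh(x/2)\leq\frac{2\delta}{e}.
\]
Therefore
\[
0\leq E=\int_0^\infty h_2(\delta x)\frac{2\sinh\delta x}{e^x+1}\,dx\leq\frac2eH_2(0)<0.47.
\]
By \eqref{eq:cosh} again,
\[
2K(1-\delta+i\xi)-K(1+i\xi)\geq\frac1\delta\int_0^{\pi/2}h_2(x)(2e^{-x}-1)\cos\frac{\xi x}{\delta}\,dx-2E.
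\]
On $[0,\pi/2]$ we have the uniformly convergent expansion $2e^{-x}-1=\sum_{n\geq0}c_n\cos2nx$, where
\[
c_0=\frac4\pi(1-e^{-\pi/2})-1>0,\qquad c_n=\frac{8\,(1-(-1)^ne^{-\pi/2})}{\pi(1+4n^2)}>0\quad(n\geq1).
\]
The last integral is thus $\frac14\sum_nc_n\bigl(\widehat h_2(\xi/\delta+2n)+\widehat h_2(\xi/\delta-2n)\bigr)\geq0$.
\end{proof}

\begin{lem}\label{lem:digamma}
If $\Re(\mu)>-1/2$, then
\[
I(\mu)\leq A(\mu):=\frac12\log\frac{|\frac52+\mu|^2+v}{4\pi^2}.
\]
\end{lem}

\begin{proof}
For $\Re(z)>0$, Euler--Maclaurin summation gives
\[
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}+\int_0^\infty\frac{\{x\}^2-\{x\}}{(x+z)^3}\,dx.
\]
The integral has modulus at most $\frac14\int_0^\infty(x^2+|z|^2)^{-3/2}dx=\frac1{4|z|^2}$. Hence $\Re\frac{\Gamma'}{\Gamma}(z)\leq\log|z|$ when $\Re(z)\geq1/2$. For every $z$ with $\Re(z)>0$ it follows that
\[
\Re\frac{\Gamma'}{\Gamma}(z)\leq\Re\frac{\Gamma'}{\Gamma}(z+1)\leq\log|z+1|.
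\]
The expression in parentheses in $I(\mu)$ is therefore at most $\frac12\log\bigl(|\frac52+\mu+i\xi|^2/4\pi^2\bigr)$.

Our $F$ is piecewise smooth, so $\Phi(\frac12+i\xi)\ll(1+|\xi|)^{-4}$. By Lemma \ref{lem:K}(a) and Fourier inversion, $\frac1{2\pi}\Phi(\frac12+i\xi)\,d\xi$ is a symmetric probability measure with second moment $v$. Jensen's inequality finishes the proof.
\end{proof}

\section{A Positivity Argument via a Rankin--Selberg Square}\label{sec:pos}

\begin{prop}\label{prop:basic}
Let $\Pi$ be isobaric, and let $D(s)=L(s,\Pi\times\widetilde\Pi)$ have conductor $q$ and gamma shifts $\mu$ with $\Re(\mu)>-1/2$. Let $\mathcal Z$ be any collection of zeros of $D(s)$ in $\Re(s)>1/2$, each taken at most as often as its multiplicity. Let $\mathcal P$ be the collection of all poles of $D(s)$ on $\Re(s)=1$, with multiplicity. Then
\[
4\sum_{\rho\in\mathcal Z}K(\rho)-4\sum_{\varpi\in\mathcal P}K(\varpi)\leq\log q+\sum_\mu A(\mu).
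\]
\end{prop}

\begin{proof}
Take real parts in \eqref{eq:weil}. The sum over $n$ is nonnegative by (B), and $I(\mu)\leq A(\mu)$. The gamma factor has no zeros or poles in $\Re(s)\geq1/2$, so each $\rho\in\mathcal Z$ is a zero of the completion. Together with its partner $1-\bar\rho\neq\rho$ it contributes $4K(\rho)$. The poles pair up in the same way. By Lemma \ref{lem:K}(a), all other zeros may be discarded.
\end{proof}

To prove Theorem \ref{thm:main} we take $\Pi=U(\tau)$, where $U$ is the self-dual representation
\[
U=7R_{0,0}\oplus6(R_{1,1}\oplus R_{1,-1})\oplus3R_{2,0}\oplus3(R_{0,2}\oplus R_{0,-2})
\]
of dimension $46$. Then $D(s)=L(s,W(\tau))$ with $W=U\otimes U$. By \eqref{eq:CG}, $W=\bigoplus w_{m,j}R_{m,j}$, where the nonzero multiplicities $w_{m,j}=w_{m,-j}$ are given in Table \ref{tab}. The table also lists the numbers
\begin{equation}\label{eq:n}
n_{m,j}=\sum_{\substack{m'=m\pm1\\0\leq m'\leq3}}(w_{m',j-1}+w_{m',j+1}),
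\end{equation}
which are needed in Section \ref{sec:zerospoles}.

\begin{table}[ht]
\[
\begin{array}{c|ccccccccc}
(m,|j|)&(0,0)&(1,1)&(2,0)&(0,2)&(2,2)&(3,1)&(1,3)&(4,0)&(0,4)\\\hline
w_{m,j}&148&156&123&78&54&36&36&9&9\\
n_{m,j}&312&403&384&192&228&177&141&72&36
\end{array}
\]
\caption{The decomposition of $W$.}\label{tab}
\end{table}

The character of $U$ at $\operatorname{diag}(x,y)$ is $3(2+x+x^{-1})(2+y+y^{-1})-2$. So $U$ has the weight $(l,j)=(0,0)$ ten times, each of the four weights $(\pm1,\pm1)$ six times, and each of $(\pm2,0)$ and $(0,\pm2)$ three times. Recall that $a=(l+j)/2$. Among the $46^2=2116$ weights of $W$:
\begin{itemize}
\item $10^2+4\cdot6^2+4\cdot3^2=280$ have $l=j=0$;
\item $16^2+2\cdot12^2+2\cdot3^2=562$ have $l=0$, and equally many have $j=0$;
\item $22^2+2\cdot12^2=772$ have $a=0$.
\end{itemize}
The weights of $U$ have mean zero, and the sum of $l^2+j^2$ over them is $96$. So the mean of $l^2+j^2$ over the weights of $W$ is $2\cdot\frac{96}{46}=\frac{96}{23}$.

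\begin{remark}
Suppose that $\chi$ is trivial and $p\nmid N$. Then
\[
\Lambda_D(p)=\Bigl(3\bigl(\lambda_f(p)+2\cos\theta\bigr)^2-2\Bigr)^2\log p,\qquad\theta=t\log p.
\]
The polynomial used in \cite{CHKSST} is a quartic in the product $\lambda_f(p)\cos\theta$, whereas ours is a quartic in the sum $\lambda_f(p)+2\cos\theta$. The coefficients of $U$ and the values of $\omega$ were chosen numerically, and we do not claim that they are optimal.
\end{remark}

\section{Bounds for the Auxiliary Terms}\label{sec:aux}

In the first two subsections, $V$ denotes any direct sum of representations $R_{m,j}$ with $m\leq4$.

\subsection{Bounding the conductor}

\begin{lem}\label{lem:cond}
Let $e(V)$ be the number of weights of $V$ with $a\neq0$, counted with multiplicity. The conductor of $V(\tau)$ divides $N^{e(V)}$.
\end{lem}

\begin{proof}
We may assume that $V=R_{m,j}$ and $(m,j)\neq(0,0)$. The weights of $V$ have distinct values of $a$, and $a=j/2\neq0$ if $m=0$. Hence
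\[
e(V)\geq m\qquad\text{and}\qquad e(V)\geq\tfrac12\dim V.
\]
Let $\phi$ be the parameter of $\tau$ at a prime, and let $c(\cdot)$ denote the conductor exponent. We must show that $c(V\circ\phi)\leq e(V)c(\phi)$. There are three cases.

Suppose that $\phi=\eta_1\oplus\eta_2$. Then $V\circ\phi$ is the sum of the characters $\eta_1^a\eta_2^b$. Each has exponent at most $\mathbf 1_{a\neq0}\,c(\eta_1)+\mathbf 1_{b\neq0}\,c(\eta_2)$, and the weights are symmetric in $a$ and $b$. The total is at most $e(V)(c(\eta_1)+c(\eta_2))=e(V)c(\phi)$.

Suppose that $\phi$ is the twist of the Steinberg parameter by $\eta$. Then $V\circ\phi$ is the twist by $\eta^j$ of the Steinberg parameter of dimension $m+1$. If $\eta^j$ is unramified, its exponent is $m\leq e(V)c(\phi)$. Otherwise $c(\phi)=2c(\eta)$, and the exponent is $(m+1)c(\eta^j)\leq\frac12\dim V\cdot c(\phi)$.

Suppose that $\phi$ is irreducible. It has a single break $u\geq0$ in the upper numbering, and $c(\phi)=2(1+u)$. All breaks of $V\circ\phi$ are at most $u$, so $c(V\circ\phi)\leq(1+u)\dim V=\frac12\dim V\cdot c(\phi)$.
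\end{proof}

\subsection{Bounding the gamma factors}
For a weight $(l,j)$, put
\[
M_{l,j}=\begin{cases}1&\text{if }l=j=0,\\ k&\text{if }l\neq0,\ j=0,\\ T&\text{if }l=0,\ j\neq0,\\ \max(k,T)&\text{if }l\neq0,\ j\neq0.\end{cases}
\]

\begin{lem}\label{lem:gamma}
The gamma shifts $\mu$ of $L(s,V(\tau))$ satisfy $\Re(\mu)\geq-7/16$, and
\[
\sum_\mu A(\mu)\leq\sum_{(l,j)}\log M_{l,j}+\frac12\sum_{(l,j)}\log\frac{\frac{49}4+v+\frac54(l^2+j^2)}{4\pi^2},
\]
where $(l,j)$ runs over the weights of $V$ with multiplicity.
\end{lem}

\begin{proof}
Put $\nu=(k-1)/2$ if $f$ is holomorphic and $\nu=ir$ otherwise. Then $|\nu|=(k-1)/2$, and $\nu$ is real or purely imaginary.

If $f$ is a Maass form or has weight one, the archimedean parameter of $\pi_f$ is $\operatorname{sgn}^{\epsilon_1}|\cdot|^{\nu}\oplus\operatorname{sgn}^{\epsilon_2}|\cdot|^{-\nu}$, and $|\Re\nu|\leq7/64$ by Kim and Sarnak \cite[Appendix 2]{Kim}. The weight $(l,j)$ then gives the shift $\epsilon+l\nu+ijt$ with $\epsilon\in\{0,1\}$.

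If $f$ is holomorphic and $k\geq2$, a pair of weights $(\pm l,j)$ with $l>0$ gives the two shifts $l\nu+ijt$ and $1+l\nu+ijt$. A weight $(0,j)$ gives $\epsilon+ijt$.

In all cases the shifts correspond to the weights, with $\mu=\epsilon\pm l\nu+ijt$ and $\Re(\mu)\geq-7/16$. Write $M=M_{l,j}$. Then $|l\nu|\leq|l|(M-1)/2$ and $|jt|\leq|j|M$. Since $|l|\leq4$, we get
\[
\bigl|\Re(\tfrac52+\mu)\bigr|\leq\tfrac72+2(M-1)\leq\tfrac72M,\qquad|\Im\mu|\leq\bigl(\tfrac12|l|+|j|\bigr)M.
\]
Finally, $(\frac12|l|+|j|)^2\leq\frac54(l^2+j^2)$ and $v\leq vM^2$.
\end{proof}

\subsection{Bounding the poles in terms of the zeros}\label{sec:zerospoles}
We return to $D(s)=L(s,W(\tau))$, with $W$ as in Table \ref{tab}.

\begin{lem}\label{lem:count}
Let $\beta+it$ be a zero of $L(s,f)$ with $\beta>1/2$, and suppose that $\tau\not\cong\widetilde\tau$. For real $\xi$, let $z(\xi)$ be the order of vanishing of $D(s)$ at $\beta+i\xi$. Write the order of its pole at $1+i\xi$ as $148\cdot\mathbf 1_{\xi=0}+p^*(\xi)$. Then $p^*(\xi)\geq0$,
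\[
z(\xi)\geq312\cdot\mathbf 1_{\xi=0}+2p^*(\xi),\qquad\text{and}\qquad\sum_{\xi\neq0}p^*(\xi)\leq354.
\]
\end{lem}

\begin{proof}
Since $p_{0,0}(\xi)=\mathbf 1_{\xi=0}$, we have
\[
p^*(\xi)=\sum_{(m,j)\neq(0,0)}w_{m,j}\,p_{m,j}(\xi).
\]
By Lemma \ref{lem:poles}(a), only factors with $j\neq0$ and $m\neq1$ can have a pole with $\xi\neq0$, and each of these has at most one pole, which is simple. So $\sum_{\xi\neq0}p^*(\xi)\leq2(78+54+36+9)=354$.

Both $L(s,\tau)$ and $L(s,\widetilde\tau)=\overline{L(\bar s,\tau)}$ vanish at $s=\beta$. Hence the $L$-functions of $\tau\otimes|\det|^{-i\xi}$ and $\widetilde\tau\otimes|\det|^{-i\xi}$ vanish at $\beta+i\xi$. These two representations are not isomorphic, and the $L$-function of every cuspidal constituent of $W(\tau)$ is holomorphic at that point. So $z(\xi)$ is at least the sum of their multiplicities in $W(\tau)$. By Lemma \ref{lem:poles}(b) and \eqref{eq:n},
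\[
z(\xi)\geq\sum_{m,j}n_{m,j}\,p_{m,j}(\xi).
\]
Table \ref{tab} shows that $n_{0,0}=312$ and that $n_{m,j}\geq2w_{m,j}$ throughout.
\end{proof}

\section{Proof of the Zero-Free Region for $t\neq0$ or $f$ not Self-Dual}\label{sec:complex}

Let $\beta+it$ be a zero of $L(s,f)$ with $\beta>1/2$, and suppose that $t\neq0$ or that $f$ is not self-dual. Then $\tau\not\cong\widetilde\tau$. Take $\delta=1-\beta$ and $\omega=2$, so that $v\leq5/4$. We apply Proposition \ref{prop:basic} to $\Pi=U(\tau)$.

By Lemma \ref{lem:count}, we may let $\mathcal Z$ contain the point $\beta+i\xi$ exactly $312\cdot\mathbf 1_{\xi=0}+2p^*(\xi)$ times. The left side of the proposition is then
\[
4\bigl(312K(\beta)-148K(1)\bigr)+4\sum_\xi p^*(\xi)\bigl(2K(\beta+i\xi)-K(1+i\xi)\bigr).
\]
The term $\xi=0$ of the sum is nonnegative, because $2H_2(1)>H_2(0)$. By Lemmas \ref{lem:K} and \ref{lem:count} and by \eqref{eq:H2}, the left side is at least
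\begin{equation}\label{eq:left}
\frac{4\bigl(312H_2(1)-148H_2(0)\bigr)}{\delta}+4(312-2\cdot354)E>\frac{179.8}{\delta}-745.
\end{equation}

For the right side we use the weight counts of Section \ref{sec:pos}. We have $e(W)=2116-772=1344$, so Lemma \ref{lem:cond} gives $\log q\leq1344\log N$. There are $562-280=282$ weights with $l\neq0=j$, equally many with $l=0\neq j$, and $1272$ with $lj\neq0$. Hence
\[
\sum_{(l,j)}\log M_{l,j}=1554\log\max(k,T)+282\log\min(k,T).
\]
The mean of $\frac{49}4+v+\frac54(l^2+j^2)$ is at most $\frac{27}2+\frac54\cdot\frac{96}{23}<19$. By concavity of the logarithm, the last term in Lemma \ref{lem:gamma} is at most $1058\log\frac{19}{4\pi^2}<-770$.

Comparing these bounds with \eqref{eq:left}, we obtain
\[
\frac{179.8}{\delta}<1344\log N+1554\log\max(k,T)+282\log\min(k,T)\leq1554\log Q.
\]
Since $1554/179.8<8.65$, it follows that
\[
\beta<1-\frac1{8.65\log Q}\leq1-\frac{1}{8.65\log(kNT)}.
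\]

\section{Proof of the Zero-Free Region for Real Zeros}\label{sec:real}

Throughout this section $t=0$, so that $T=1$ and $Q=N^{7/8}k$.

\subsection{A single self-dual form}
Let $f$ be self-dual, so that $\tau=\pi_f\cong\widetilde\tau$. Suppose that $L(s,f)$ has at least $n\geq1$ real zeros in $[\beta,1)$, counted with multiplicity, where $\beta>1/2$. Take $\delta=1-\beta$ and $\omega=9/2$, so that $v\leq85/16$.

We apply Proposition \ref{prop:basic} to $\Pi=U'(\tau)$, where
\[
U'=4R_{0,0}\oplus5R_{1,1}\oplus3R_{2,0}.
\]
These are the constituents used in \cite{HR}, taken with different multiplicities. For trivial $\chi$ the corresponding polynomial is $(3\lambda_f(p)^2+5\lambda_f(p)+1)^2$. By \eqref{eq:CG}, $D(s)=L(s,W'(\tau))$ with
\[
W'=50R_{0,0}\oplus35(R_{1,1}\oplus R_{1,-1})\oplus58R_{2,0}\oplus15(R_{3,1}\oplus R_{3,-1})\oplus9R_{4,0}.
\]

Put $p_4=p_{4,0}(0)$ and $p_3=p_{3,1}(0)$. By duality, $p_{3,-1}(0)=p_3$ as well. By Lemma \ref{lem:poles}(a), the only pole of $D(s)$ on $\Re(s)=1$ is at $s=1$, and its order is
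\[
P=50+30p_3+9p_4.
\]
The representation $\tau$ occurs once in each of $R_{1,\pm1}(\tau)$. By Lemma \ref{lem:poles}(b), it occurs $p_3$ times in $R_{2,0}(\tau)$ and $p_4$ times in each of $R_{3,\pm1}(\tau)$. Its multiplicity in $W'(\tau)$ is therefore at least
\[
70+58p_3+30p_4\geq\tfrac75P.
\]
By Lemma \ref{lem:K}(b), the left side of Proposition \ref{prop:basic} can be made at least
\[
\frac{4P}{\delta}\Bigl(\frac75nH_{9/2}(1)-H_{9/2}(0)\Bigr)\geq\frac4\delta\bigl(70nH_{9/2}(1)-50H_{9/2}(0)\bigr).
\]
Here we used $P\geq50$ and the positivity of the expression in parentheses.

For the right side, $e(W')=70+116+90+36=312$, and $W'$ has $140+116+120+36=412$ weights with $l\neq0$. Every weight has $l^2+j^2\leq16$, and $\frac{49}4+\frac{85}{16}+20<4\pi^2$. So the last term in Lemma \ref{lem:gamma} is negative. Lemmas \ref{lem:cond} and \ref{lem:gamma} now give
\begin{equation}\label{eq:real}
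\frac{4\bigl(70nH_{9/2}(1)-50H_{9/2}(0)\bigr)}{\delta}\leq412\log k+312\log N.
\end{equation}

For $n=1$, the numerator on the left exceeds $10.45$ by \eqref{eq:H92}. Since $412/10.45<39.5$ and $312/10.45<30$, Theorem \ref{thm:real}(a) follows.

For $n=2$, the numerator exceeds $77$, and the right side of \eqref{eq:real} is at most $412\log Q$. So $1/\delta<5.4\log Q$. Thus, of any two real zeros greater than $1/2$, counted with multiplicity, the smaller satisfies $\beta<1-1/(8.65\log Q)$. Together with Section \ref{sec:complex}, this proves Theorem \ref{thm:main}.\qed

\subsection{Four forms of the same weight and level}
We finish with an argument of Landau--Page type. Suppose that four distinct holomorphic newforms of weight $k$ and level $N$ have exceptional zeros $\beta_1,\dots,\beta_4$. By Theorem \ref{thm:main}, these zeros are real and the associated representations $\pi_1,\dots,\pi_4$ are self-dual. Take $\delta=1-\min_i\beta_i$, $\omega=2$ and
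\[
\Pi=1\boxplus1\boxplus\pi_1\boxplus\pi_2\boxplus\pi_3\boxplus\pi_4,\qquad
D(s)=\zeta(s)^4\prod_{i=1}^4L(s,\pi_i)^4\prod_{i,i'=1}^4L(s,\pi_i\times\pi_{i'}).
\]
By (A), the only pole of $D(s)$ on $\Re(s)=1$ is a pole of order $8$ at $s=1$, and $D(s)$ has at least $16$ zeros in $[1-\delta,1)$.

The bound of Bushnell and Henniart \cite{BH} for conductors of pairs shows that the conductor of $\pi_i\times\pi_{i'}$ divides $N^3$. Hence $q\leq N^{16+48}=N^{64}$.

The gamma shifts of $L(s,\pi_i)$ are $\frac{k-1}2$ and $\frac{k+1}{2}$, and those of $L(s,\pi_i\times\pi_{i'})$ are $0$, $1$, $k-1$ and $k$. So $64$ of the shifts of $D(s)$ satisfy $|\frac52+\mu|\leq\frac72k$, and the rest satisfy $|\frac52+\mu|\leq\frac72$. As $\frac{49}4+\frac54<4\pi^2$, we get $\sum_\mu A(\mu)\leq64\log k$.

Proposition \ref{prop:basic}, Lemma \ref{lem:K}(b) and \eqref{eq:H2} yield
\[
\frac{8.17}{\delta}<\frac{4\bigl(16H_2(1)-8H_2(0)\bigr)}{\delta}\leq64\log(kN).
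\]
Thus $1/\delta<7.84\log(kN)$, and the least of the $\beta_i$ satisfies \eqref{eq:main}. This contradiction proves Theorem \ref{thm:real}(b).\qed

\end{document}
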